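\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\bj}{\overline{j}}
\newcommand{\bl}{\overline{l}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\IP}[1]{\left<#1\right>}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pluriclosed flow on Bismut-flat manifolds]{A Liouville theorem and pluriclosed flow on Bismut-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

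\begin{abstract}
Garcia-Fernandez, Jordan and Streets proved that on a compact Bismut-flat manifold, pluriclosed flow starting anywhere in the torsion class of the flat metric exists for all time and converges to a Bismut-flat metric. We give a short, self-contained proof. It uses one Bochner identity for vector fields, the maximum principle, and linear Schauder estimates. Courant algebroids, the Calabi-type estimate and the Krylov--Safonov inequality are not needed. The main step is an elementary Liouville theorem for matrix subsolutions of determinant one.
\end{abstract}


\maketitle

\section{Introduction}

By a theorem of Cao \cite{Cao}, K\"ahler-Ricci flow on a compact manifold with $c_1=0$ carries every K\"ahler metric to a Calabi-Yau metric. Outside the K\"ahler setting, the corresponding equation is the pluriclosed flow of Streets and Tian \cite{ST1,ST2}. A Hermitian metric $\gw$ is \emph{pluriclosed} if $\del\delb\gw=0$, and the flow deforms such metrics by
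\begin{align}\label{f:PCF}
\del_t\gw=-\rho_B^{1,1},
\end{align}
where $\rho_B$ is the Ricci form of the Bismut connection. The basic non-K\"ahler fixed points are the \emph{Bismut-flat} metrics, for which the full curvature of this connection vanishes. They are always pluriclosed \cite{WYZ}, and they occur on standard Hopf surfaces and on compact Lie groups of even dimension. Garcia-Fernandez, Jordan and Streets showed that these fixed points attract globally.

\begin{thm}[{\cite[Theorem 1.2]{GJS}}]\label{t:main}
Suppose $\gw_F$ is a Bismut-flat metric on a compact complex manifold $(M^{2n},J)$, and $\gw_0$ is a pluriclosed metric with $[\del\gw_0]=[\del\gw_F]\in H^{2,1}_{\delb}$. Then the solution of \eqref{f:PCF} starting at $\gw_0$ is defined for all $t\geq0$, and it converges smoothly as $t\to\infty$ to a Bismut-flat metric.
\end{thm}

This theorem is the analytic input for the stability results of Barbaro \cite{Barbaro} and Lauret \cite{Lauret}, and for those of Barbaro and Pediconi \cite{BP}, who show that $\gw_F$ can always be rechosen so that the cohomological hypothesis holds. The purpose of this note is to give it a simpler proof.

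The argument of \cite{GJS} rewrites \eqref{f:PCF} as a flow of Hermitian metrics $G$ on a holomorphic Courant algebroid, and bounds $G$ by a Schwarz lemma. One must then pass from a bound on $G$ to bounds on its derivatives, a step which fails for general parabolic systems. Two methods are available. The one used in \cite{GJS} is the Calabi-type estimate of Jordan and Streets \cite{JS}: one computes the evolution of the Chern connection of $G$, finds that the torsion terms complete a square, and follows this with a blowup argument for the higher derivatives. The earlier method, due to Streets \cite{Streets} and Streets--Warren \cite{SW}, is an Evans--Krylov argument resting on the weak Harnack inequality of Krylov and Safonov.

We use neither. For us $G$ is the Gram matrix of $2n$ explicit complex vector fields. A Bochner identity shows that it is a subsolution of the heat equation, and it has determinant one. If its derivatives were unbounded, rescaling would produce a nonconstant bounded ancient solution on $\CC^n$ of
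\begin{align*}
\del_tG-a^{i\bj}(G)\,\del_i\del_{\bj}G\leq0,\qquad G>0,\qquad\det G=1.
\end{align*}
To rule this out we exploit the fact that the coefficients are functions of $G$ itself. Let $K$ be a point of largest norm in the closure of the range of $G$. Then $\IP{K,K-G}$ is a nonnegative supersolution, and wherever it is small $G$ is close to $K$, so that \emph{the coefficients are almost constant}. In that region an explicit Gaussian barrier works, and it shows that $G$ is close to $K$ on most of every large cylinder. Hence $K$ does not depend on the norm used to select it, and this forces $G\equiv K$.

This proof of the Liouville theorem appears to be new. Its statement also follows from the Krylov--Safonov inequality by the method of \cite{SW}, and deducing regularity from such a statement by blowup is the scheme of \cite{SW,Streets}. The barrier is the one Landis used for equations of Cordes type \cite{Landis}. The matrix $G$ is the generalized metric of \cite{Streets,JS,GJS} written in a flat frame, and Proposition \ref{p:G} is a direct derivation of the evolution equation found there. The bound on $\tr G$, and the device of measuring the flow against a subsequential limit, are taken from \cite{GJS}. All of this is proved below. The analytic results we quote are short-time existence for \eqref{f:PCF}, the strong maximum principle, and the interior Schauder estimates.

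We fix notation in \S\ref{s:bck} and derive the equation for $G$ in \S\ref{s:Bochner}. The Liouville theorem is proved in \S\ref{s:Liouville}, which involves no geometry, and Theorem \ref{t:main} follows in \S\ref{s:proof}. Remark \ref{r:nonexistence} notes that the Bochner identity also gives the nonexistence theorem of \cite{GJS}.

\section{Background}\label{s:bck}

Let $g$ be a pluriclosed metric, extended complex bilinearly, with K\"ahler form $\gw=g(J\cdot,\cdot)=\sqrt{-1}g_{i\bj}dz^i\wedge d\ov z^j$. We write $|V|^2=g(V,\ov V)$ and $\Delta=g^{i\bj}\del_i\del_{\bj}$. The torsion is the closed real three-form
\begin{align*}
H=-d^c\gw=\sqrt{-1}(\del\gw-\delb\gw),\qquad H_{ik\bj}=\del_kg_{i\bj}-\del_ig_{k\bj}.
\end{align*}
With $\N$ the Levi-Civita connection, set $\N^\pm=\N\pm\frac12g^{-1}H$. Both connections preserve $g$, and the \emph{Bismut connection} $\N^+$ also preserves $J$. Their curvatures $R^\pm(X,Y,Z,W)=g(R^\pm(X,Y)Z,W)$ satisfy the classical symmetry \cite[Theorem 1.6]{Bismut}
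\begin{align}\label{f:flip}
R^+(X,Y,Z,W)=R^-(Z,W,X,Y).
\end{align}
Indeed, expanding the definition gives
\begin{align*}
R^\pm(X,Y,Z,W)=&\ R(X,Y,Z,W)+\tfrac14\IP{H(X,Z),H(Y,W)}-\tfrac14\IP{H(Y,Z),H(X,W)}\\
&\pm\tfrac12\big(\N_XH(Y,Z,W)-\N_YH(X,Z,W)\big).
\end{align*}
The first line is unchanged when the two pairs are exchanged, so the two sides of \eqref{f:flip} differ by $\frac12dH(X,Y,Z,W)=0$.

It is convenient to replace $\rho_B$ by
\begin{align*}
P=-\sqrt{-1}\rho_B=g^{i\bj}R^+(\cdot,\cdot,\del_i,\del_{\bj}).
\end{align*}
This is the curvature of $\N^+$ on $\det T^{1,0}$, hence a closed, purely imaginary two-form. Equation \eqref{f:PCF} reads $\del_tg_{i\bj}=-P_{i\bj}$, and $dP=0$ then gives
\begin{align}\label{f:Hdot}
\del_tH_{ik\bj}=\del_iP_{k\bj}-\del_kP_{i\bj}=-\del_{\bj}P_{ik}.
\end{align}
On a compact manifold, each pluriclosed metric is the initial value of a unique smooth solution of \eqref{f:PCF} for a short time, and this solution is pluriclosed \cite{ST1,ST2}.

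\section{Pluriclosed flow as a matrix heat equation}\label{s:Bochner}

In this section we attach to the flow a family of vector fields and compute the evolution of their inner products.

\subsection{A Bochner identity}

A section $V$ of $TM\otimes\CC$ is determined by its $(1,0)$-part $X=X^i\del_i$ together with the $(1,0)$-form $\xi_k=g(V,\del_k)$. We call $(X,\xi)$ the \emph{components of $V$ with respect to $g$}. Thus
\begin{align}\label{f:norm}
|V|^2=g_{i\bj}X^i\ov{X^j}+g^{k\bl}\xi_k\ov{\xi_l}.
\end{align}
We say that $V$ is \emph{$g$-holomorphic} if $\N^-_{\bj}V=0$ for all $j$. This notion goes back to \cite[Theorem 2.9]{Bismut}.

\begin{lemma}\label{l:Bochner}
Let $g$ be pluriclosed. A vector field $V$ is $g$-holomorphic if and only if
\begin{align}\label{f:hol}
\del_{\bj}X^i=0,\qquad\del_{\bj}\xi_k=X^iH_{ik\bj}.
\end{align}
In this case
\begin{align}\label{f:Bochner}
\Delta|V|^2=g^{i\bj}g\big(\N^-_iV,\ov{\N^-_jV}\big)-P(V,\ov V).
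\end{align}
\end{lemma}

\begin{proof}
By definition $\N^-_{\bj}V=\N^+_V\del_{\bj}+[\del_{\bj},V]$, and the first term has type $(0,1)$. So the $(1,0)$-part of $\N^-_{\bj}V$ is $(\del_{\bj}X^i)\del_i$. In particular $\N^-_{\bj}\del_k$ has type $(0,1)$. Since $\N^-=\N^+-g^{-1}H$ and $\N^+$ preserves type, $g(\N^-_{\bj}\del_k,\del_i)=H_{ik\bj}$. Therefore
\begin{align*}
g(\N^-_{\bj}V,\del_k)=\del_{\bj}\xi_k-g(V,\N^-_{\bj}\del_k)=\del_{\bj}\xi_k-X^iH_{ik\bj},
\end{align*}
which proves the first claim. If $V$ is $g$-holomorphic, then
\begin{align*}
\del_{\bj}\del_i|V|^2=\del_{\bj}\,g(\N^-_iV,\ov V)=g\big(\N^-_iV,\ov{\N^-_jV}\big)-R^-(\del_i,\del_{\bj},V,\ov V).
\end{align*}
Take the trace and use \eqref{f:flip}.
\end{proof}

\subsection{The Gram matrix}

Now let $g_t$, $t\in[0,T)$, be the maximal solution in the setting of Theorem \ref{t:main}. By the cohomological hypothesis there is a $(2,0)$-form $\beta_0$ with $\delb\beta_0=\sqrt{-1}(\del\gw_0-\del\gw_F)$. Put $\beta_t=\beta_0-\int_0^tP^{2,0}\,ds$. By \eqref{f:Hdot}, at all times
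\begin{align}\label{f:beta}
H_{ik\bj}=(H_F)_{ik\bj}+\del_{\bj}\beta_{ik}.
\end{align}
Given $W\in TM\otimes\CC$ with components $(X^i,\eta_k)$ with respect to $g_F$, let $\Phi_tW$ be the vector with components $(X^i,\eta_k+X^i\beta_{ik})$ with respect to $g_t$. This defines an automorphism $\Phi_t$ of $TM\otimes\CC$, and a positive Hermitian form
\begin{align*}
G_t(W,W')=g_t\big(\Phi_tW,\ov{\Phi_tW'}\big).
\end{align*}

Let $D$ be the connection $\N^-$ of $g_F$. It is flat by \eqref{f:flip}, so near each point there is a real $D$-parallel $g_F$-orthonormal frame $e_1,\dots,e_{2n}$. We always write $G$ as a matrix in such a frame. It is then the Gram matrix of the fields $V_\mu=\Phi_te_\mu$, and $DG$ is computed by differentiating its entries.

\begin{prop}\label{p:G}
The connection $\N^-$ of $g_t$ has connection matrix $\del G\,G^{-1}$ in the frame $\{V_\mu\}$. Furthermore, with $e^i_\mu=dz^i(e_\mu)$,
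\begin{gather}
\det G=1,\qquad g^{i\bj}=\sum_{\mu,\nu}e^i_\mu\,\ov{e^j_\nu}\,G_{\mu\nu},\label{f:alg}\\
\del_tG-g^{i\bj}\del_i\del_{\bj}G=-g^{i\bj}\,\del_iG\,G^{-1}\del_{\bj}G.\label{f:G}
\end{gather}
The right side of \eqref{f:G} is negative semidefinite, and vanishes only where $DG=0$.
\end{prop}

\begin{proof}
The form \eqref{f:norm} has determinant one for every $g$, and the map $(X^i,\eta_k)\mapsto(X^i,\eta_k+X^i\beta_{ik})$ is unipotent. So $\det G$ does not depend on $(g,\beta)$, and it equals $1$ for $(g_F,0)$. Next, $\Phi_t$ sends $g_F^{-1}dz^i=\sum_\mu e^i_\mu e_\mu$ to $g^{-1}dz^i$, as both have components $(0,dz^i)$. This gives \eqref{f:alg}.

Let $W$ be a combination of the $e_\mu$ with constant complex coefficients. It is $g_F$-holomorphic, so $V=\Phi_tW$ is $g_t$-holomorphic by \eqref{f:hol} and \eqref{f:beta}. In particular $\del_iG_{\mu\nu}=g(\N^-_iV_\mu,\ov{V_\nu})$, which identifies the connection matrix. Split $V=X+Y$ into types. Its components satisfy $\del_tX=0$ and $\del_t\xi_k=-P(X,\del_k)$. Differentiating in turn $g$, $g^{-1}$, $\xi$ and $\ov\xi$ in \eqref{f:norm}, and recalling that $P$ is imaginary, we get
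\begin{align*}
\del_t|V|^2=-P(X,\ov X)+P(\ov Y,Y)-P(X,\ov Y)+P(\ov X,Y)=-P(V,\ov V).
\end{align*}
Subtracting \eqref{f:Bochner} leaves
\begin{align*}
(\del_t-\Delta)|V|^2=-g^{i\bj}g\big(\N^-_iV,\ov{\N^-_jV}\big).
\end{align*}
As $W$ is arbitrary, this is \eqref{f:G}. The last claim holds because $\del_{\bj}G=(\del_jG)^*$.
\end{proof}

\section{A Liouville theorem}\label{s:Liouville}

In this section we work on $\CC^n\times(-\infty,0]$ with an operator $L=\del_t-a^{i\bj}\del_i\del_{\bj}$, where $a$ is a positive definite Hermitian matrix at each point. Let $Q_r=\{|z|\leq r\}\times[-2r^2,-r^2]$. We call a measurable set $E$ \emph{negligible} if $|E\cap Q_r|/|Q_r|\to0$ as $r\to\infty$. The first lemma is a form of the growth lemma of Landis \cite{Landis}.

\begin{lemma}\label{l:growth}
Let $v$ be smooth, with $Lv\geq0$ and $\inf v=0$. Suppose there is a constant matrix $a_0>0$ such that $a(p_k)\to a_0$ whenever $v(p_k)\to0$. Then $\{v\geq\eps\}$ is negligible for every $\eps>0$.
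\end{lemma}

\begin{proof}
Let $q(z)=q_{i\bj}z^i\ov z^j$ be the Hermitian form whose inverse matrix is $q^{i\bj}=\frac{4n}{4n+1}a_0^{i\bj}$. It suffices to treat small $\eps$, so we may assume that
\begin{align*}
(a^{i\bj})\geq(q^{i\bj}),\qquad a^{i\bj}q_{i\bj}\leq n+\tfrac12\qquad\text{on }\{v<\eps\}.
\end{align*}
Let $\Gamma(z,t)=t^{-n-1/2}e^{-q(z)/t}$ for $t>0$, and $\Gamma=0$ for $t\leq0$. This kernel is smooth away from the origin. Since $q^{i\bj}\del_iq\,\del_{\bj}q=q$, any matrix $a$ obeying the two inequalities above satisfies, for $t>0$,
\begin{align}\label{f:barrier}
(\del_t-a^{i\bj}\del_i\del_{\bj})\Gamma=\left(\frac{a^{i\bj}q_{i\bj}-n-\frac12}{t}+\frac{q-a^{i\bj}\del_iq\,\del_{\bj}q}{t^2}\right)\Gamma\leq0.
\end{align}
Also $\int_{\CC^n}\Gamma(z,t)\,dz$ is a constant multiple of $t^{-1/2}$, so the integral of $\Gamma$ over $\{t\leq2r^2\}$ equals $C_0r$ with $C_0=C_0(q)$.

Consider the compact set $E_r=\{v\geq\eps\}\cap Q_r$, and on the slab $\{-2r^2\leq t\leq0\}$ the continuous function
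\begin{align*}
U(p)=\frac1{C_0r}\int_{E_r}\Gamma(p-p')\,dp'.
\end{align*}
It satisfies $0\leq U\leq1$, vanishes at $t=-2r^2$, and tends to zero uniformly as $|z|\to\infty$. On $\{v<\eps\}$ it is smooth, and $LU\leq0$ there by \eqref{f:barrier}. We claim that $v\geq\eps U$. Otherwise, for small $\delta>0$, the function $w=v-\eps U+\delta(t+2r^2)$ attains a negative minimum on the slab. At that point $v<\eps$ and $t>-2r^2$. Hence $Lw\leq0$ there by minimality, while $Lw\geq\delta$ by construction. This proves the claim.

Now fix $p=(z,t)$. Once $|z|\leq r$ and $|t|\leq r^2/2$, we have $\Gamma(p-p')\geq c\,r^{-2n-1}$ for all $p'\in Q_r$, with $c=c(q)>0$. Thus
\begin{align*}
\limsup_{r\to\infty}\frac{|E_r|}{r^{2n+2}}\leq\frac{C_0}{c\,\eps}\,v(p).
\end{align*}
Taking the infimum over $p$ finishes the proof.
\end{proof}

\begin{thm}\label{t:Liouville}
Let $\KK$ be a compact set of positive definite Hermitian $N\times N$ matrices of determinant one, and let $a$ be a continuous map from $\KK$ to the positive definite Hermitian $n\times n$ matrices. If $G:\CC^n\times(-\infty,0]\to\KK$ is smooth and
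\begin{align*}
LG=\del_tG-a^{i\bj}(G)\,\del_i\del_{\bj}G
\end{align*}
is negative semidefinite, then $G$ is constant.
\end{thm}

\begin{proof}
We may assume that $\KK$ is the closure of the range of $G$. Each matrix $B>0$ defines an inner product $\IP{A,A'}_B=\tr(BABA')$ on Hermitian matrices. Choose $K\in\KK$ of largest $B$-norm, and set
\begin{align*}
v=2\IP{K,K-G}_B=|G-K|_B^2+|K|_B^2-|G|_B^2\geq|G-K|_B^2.
\end{align*}
Then $\inf v=0$, and $a(G)\to a(K)$ as $v\to0$. Moreover $Lv=-2\tr(BKB\cdot LG)\geq0$. By Lemma \ref{l:growth}, for each neighborhood of $K$ the set where $G$ lies outside that neighborhood is negligible.

At most one matrix has this property, since two negligible sets cannot cover $\CC^n\times(-\infty,0]$. So $K$ is the same for every $B$. Taking $B=K^{-1}$, we conclude that everywhere
\begin{align*}
\tr\big((K^{-1}G)^2\big)=|G|_B^2\leq|K|_B^2=N.
\end{align*}
The eigenvalues of $K^{-1}G$ are positive with product one. By the arithmetic-geometric mean inequality they all equal one, so $G\equiv K$.
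\end{proof}

\section{Global existence and convergence}\label{s:proof}

By \eqref{f:alg}, equation \eqref{f:G} is locally a closed system
\begin{align}\label{f:system}
\del_tG=a^{i\bj}(z,G)\big(\del_i\del_{\bj}G-\del_iG\,G^{-1}\del_{\bj}G\big),
\end{align}
where $a$ is smooth, and positive definite for $G>0$. Before proving the theorem we record what linear theory gives for such a system.

\begin{lemma}\label{l:Schauder}
Let $G$ be a smooth solution of \eqref{f:system} on $\{|z|\leq2r\}\times[-4r^2,0]$, with values in a compact set $\KK$ of positive definite matrices, and with first and second spatial derivatives bounded by $\Lambda$. Then each derivative of $G$ is bounded on $\{|z|\leq r\}\times[-r^2,0]$ in terms of $r$, $\KK$, $\Lambda$, and bounds for $a^{-1}$, $a$ and the derivatives of $a$.
\end{lemma}

\begin{proof}
The equation bounds $\del_tG$. Comparing a first spatial derivative of $G$ with a difference quotient of step $h$ shows that it changes by at most $C(h+|t-s|/h)$ between times $s$ and $t$. Take $h=|t-s|^{1/2}$. It follows that each entry of $G$ solves a scalar linear uniformly parabolic equation whose coefficients and right side are bounded, in the interior, in the parabolic H\"older space $C^{\alpha}$, $0<\alpha<1$. The interior Schauder estimates \cite[Chapter 8]{Krylov} turn $C^{m+\alpha}$ bounds on these data, with a bound on the solution, into a $C^{m+2+\alpha}$ bound on a smaller cylinder with the same final time. This bounds the data in $C^{m+1+\alpha}$, and we iterate.
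\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $M$ is connected. If $K$ is a $D$-parallel positive Hermitian form on $TM\otimes\CC$, then $\tr(K^{-1}G)$ is a function on $M\times[0,T)$, and by Proposition \ref{p:G}
\begin{align}\label{f:trace}
(\del_t-\Delta)\tr(K^{-1}G)\leq0,
\end{align}
with equality only where $DG=0$. In particular $\max_M\tr(K^{-1}G)$ is nonincreasing. Taking for $K$ the form defined by $g_F$, whose matrix is the identity, bounds $\tr G$. Since $\det G=1$, the matrix $G$ stays in a fixed compact set $\KK$ of positive definite matrices of determinant one.

We next claim that $\lambda=|DG|_{g_F}+|D^2G|_{g_F}^{1/2}$ is bounded on $M\times[0,T)$. If not, there are points $(x_k,t_k)$ with $t_k\to T$ and
\begin{align*}
\lambda_k:=\lambda(x_k,t_k)=\max_{M\times[0,t_k]}\lambda\to\infty.
\end{align*}
Pass to a subsequence with $x_k\to x$, fix a chart and a parallel frame around $x$, and put
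\begin{align*}
G_k(z,t)=G(x_k+\lambda_k^{-1}z,\ t_k+\lambda_k^{-2}t),\qquad t\leq0.
\end{align*}
The domains of these maps exhaust $\CC^n\times(-\infty,0]$. They take values in $\KK$, have uniformly bounded first and second spatial derivatives, and solve \eqref{f:system} with coefficients $a(x_k+\lambda_k^{-1}z,G_k)$. By Lemma \ref{l:Schauder}, a subsequence converges smoothly on compact sets to a solution with coefficients $a(x,\cdot)$. This limit is constant by Theorem \ref{t:Liouville}. But by the choice of $\lambda_k$, its first and second spatial derivatives do not all vanish at $(0,0)$. The claim follows.

Lemma \ref{l:Schauder} now bounds every derivative of $G$ uniformly on $M\times[0,T)$. By \eqref{f:alg} the same is true of $g_t$, and $g_t$ is uniformly equivalent to $g_F$. If $T$ were finite, $g_t$ would converge smoothly to a pluriclosed metric as $t\to T$, and short-time existence would extend the solution. Hence $T=\infty$.

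To prove convergence, choose $s_k\to\infty$ so that $G(\cdot,s_k+t)$ converges smoothly on $M\times[-1,0]$ to a solution $G'$ of \eqref{f:system}. As $\max_M\tr G$ is monotone, $\max_M\tr G'$ does not depend on $t$. By the strong maximum principle $\tr G'$ is constant, and so $DG'=0$ by the equality case of \eqref{f:trace}. Thus $K=G'(\cdot,0)$ is parallel, with determinant one. The nonincreasing function $\max_M\tr(K^{-1}G)$ tends to $2n$ along $s_k$, and therefore as $t\to\infty$. Since $K$ is the only positive matrix $A$ with $\det A=1$ and $\tr(K^{-1}A)\leq2n$, compactness of $\KK$ gives $G_t\to K$ uniformly. The derivative bounds make this convergence smooth, and by \eqref{f:alg} the metrics $g_t$ converge smoothly to a pluriclosed metric $g_\infty$.

Finally, in the frame $\{V_\mu\}$ the connection matrix $\del G\,G^{-1}$ of $\N^-$ tends smoothly to zero, while the Gram matrix stays in $\KK$. Hence $|R^-|_{g_t}\to0$, and $g_\infty$ is Bismut-flat by \eqref{f:flip}.
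\end{proof}

\begin{rmk}\label{r:nonexistence}
In \cite[Theorem 1.1]{GJS}, slope stability is used to find, for each $n\geq2$, infinitely many compact complex $n$-folds with $c_1=0$ which carry no pluriclosed metric with $\rho_B=0$. This too follows from Lemma \ref{l:Bochner}; see \cite{AI,Ye} for related uses of the Bochner method. For such a metric and a holomorphic one-form $\xi$, the field with components $(0,\xi)$ is $g$-holomorphic. So $\Delta|\xi|^2\geq0$, and $|\xi|$ is constant.

Now let $\Sigma$ be a curve of genus $\gamma\geq2$, and let $S$ be the quotient of $K_\Sigma$, minus its zero section, by $\eta\mapsto2\eta$. The vertical tangent bundle of $\pi:S\to\Sigma$ is trivial, and $[\eta]\mapsto\eta/|\eta|$ trivializes $\pi^*K_\Sigma$ smoothly, so $c_1(S)=0$. The product $M$ of $S$ with a complex torus of dimension $n-2$ has $c_1=0$ and $b_1=2\gamma+2n-3$. It admits pluriclosed metrics, because every compact surface does \cite{Gauduchon}. A nonzero holomorphic one-form on $\Sigma$ has a zero, so its pullback to $M$ cannot have constant length. Thus no pluriclosed metric on $M$ has $\rho_B=0$.
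\end{rmk}

\begin{thebibliography}{99}

\bibitem{AI} B. Alexandrov, S. Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. 14 (2001), 251--265.

\bibitem{Barbaro} G. Barbaro, \emph{Bismut Hermitian Einstein metrics and the stability of the pluriclosed flow}, arXiv:2307.10207.

\bibitem{BP} G. Barbaro, F. Pediconi, \emph{Global stability of the pluriclosed flow on compact Bismut flat manifolds}, arXiv:2612.39715.

\bibitem{Bismut} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.

\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, \emph{Non-K\"ahler Calabi-Yau geometry and pluriclosed flow}, J. Math. Pures Appl. 177 (2023), 329--367; arXiv:2106.13716.

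\bibitem{Gauduchon} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 387--390.

\bibitem{JS} J. Jordan, J. Streets, \emph{On a Calabi-type estimate for pluriclosed flow}, Adv. Math. 366 (2020), 107097; arXiv:1909.00808.

\bibitem{Krylov} N. V. Krylov, \emph{Lectures on elliptic and parabolic equations in H\"older spaces}, Grad. Stud. Math. 12, Amer. Math. Soc., 1996.

\bibitem{Landis} E. M. Landis, \emph{Second order equations of elliptic and parabolic type}, Transl. Math. Monogr. 171, Amer. Math. Soc., 1998.

\bibitem{Lauret} J. Lauret, \emph{Compact homogeneous complex manifolds}, arXiv:2608.30747.

\bibitem{Streets} J. Streets, \emph{Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized K\"ahler manifolds}, Comm. Partial Differential Equations 41 (2016), 318--374; arXiv:1502.02584.

\bibitem{ST1} J. Streets, G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), 3101--3133.

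\bibitem{ST2} J. Streets, G. Tian, \emph{Regularity results for pluriclosed flow}, Geom. Topol. 17 (2013), 2389--2429.

\bibitem{SW} J. Streets, M. Warren, \emph{Evans-Krylov estimates for a nonconvex Monge-Amp\`ere equation}, Math. Ann. 365 (2016), 805--834; arXiv:1410.2911.

\bibitem{WYZ} Q. Wang, B. Yang, F. Zheng, \emph{On Bismut flat manifolds}, Trans. Amer. Math. Soc. 373 (2020), 5747--5772.

\bibitem{Ye} Y. Ye, \emph{Bismut Einstein metrics on compact complex manifolds}, arXiv:2212.04060.

\end{thebibliography}

\end{document}
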